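\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{label=\textup{(}\arabic*\textup{)}}

\newcommand{\MC}{\widetilde{\mathsf{MC}}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\preord}{\preccurlyeq}

\title{Contractions of preorders on maximal chains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 06A07; Secondary: 06B10, 20F55}
\keywords{Polygonal lattices, maximal chains, edge labellings, contractions, Cambrian lattices.}

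\begin{document}

\begin{abstract}
Gorsky and Williams showed that a quotient of a suitably labelled finite polygonal lattice induces a contraction between preordered sets of equivalence classes of maximal chains.
We give a short proof which quotes no results about polygonal lattices.
Its core is a single induction, showing at once that polygon moves lift and that fibres are connected.
In place of polygon-completeness, it needs only that the domain is a poset.
We also give a short proof of their description of the edges which survive in a Cambrian quotient, valid without their simply-laced hypothesis.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Reduced words for the longest element of a finite Coxeter group are the maximal chains of the weak order, and braid moves flip these chains across polygons.
Such flips make sense in any polygonal lattice, for instance in a Cambrian lattice.
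If one regards flips across squares as trivial and gives a direction to the others, one obtains a preorder on equivalence classes of maximal chains.
The two-dimensional higher Bruhat orders \cite{MS89} and the three-dimensional higher Stasheff--Tamari orders \cite{KV91,ER96} arise in this way, and the map of Kapranov and Voevodsky between them comes from the quotient of the weak order onto the Tamari lattice.

Gorsky and Williams \cite{GW25} placed these examples in a general framework, in which an edge labelling $\lambda$ of a lattice $L$ directs the flips and so defines a preordered set $\MC_\lambda(L)$.
The purpose of this paper is to give a simpler proof of their main theorem, \cite[Theorem~A]{GW25}, which is contained in the following statement.
All the terms are defined in Sections~\ref{sect:moves:back} and~\ref{sect:labels:back}.

\begin{introthm}[Proposition~\ref{prop:labelling} and Theorem~\ref{thm:contraction}]\label{thm:A}
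Let $\lambda$ be a forcing-consistent polygonal edge labelling of a finite polygonal lattice $L$, and let $q \colon L \to L/\theta$ be a lattice quotient.
Then $\lambda$ descends to a forcing-consistent polygonal edge labelling $\lambda_\theta$ of $L/\theta$, and $q$ induces an order-preserving surjection
\[
\MC(q) \colon \MC_\lambda(L) \to \MC_{\lambda_\theta}(L/\theta).
\]
If $\lambda$ is polygon-complete, then $\MC_\lambda(L)$ is a poset.
Whenever $\MC_\lambda(L)$ is a poset, $\MC(q)$ is a contraction of preordered sets.
\end{introthm}

The only earlier proof we know is that of \cite{GW25}.
It has separate arguments for lifting polygon moves, for lifting polygons, and for connecting the lifts of a chain \cite[Lemmas~2.9--2.11]{GW25}.
The last of these aligns two lifts one congruence class at a time, applying Reading's theorem on the connectivity of maximal chains \cite[Lemma~9-6.3]{Rea16} in several auxiliary intervals.
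A further induction, together with Reading's description of forcing in polygonal lattices, makes the labelling descend \cite[Lemma~3.5, Proposition~3.7]{GW25}.

We make two simplifications.
First, suppose that $D$ and $D'$ are maximal chains of $L/\theta$ which are equal or differ by one flip.
We observe that $q^{-1}(D \cup D')$ contains the whole polygon spanned by any two of its edges with the same lower end.
The classical induction for connecting reduced words \cite{Mat64,Tit69} therefore runs inside this set.
This gives Proposition~\ref{prop:key}, which replaces all three lemmas and has Reading's theorem as the case where $L/\theta$ is a point.
Second, the descent of the labels needs neither polygons nor induction.
It follows from the retraction $t \mapsto (t \vee x) \wedge y$ onto an interval $[x, y]$, a standard device in the study of lattice congruences \cite{Gra11}.
The remaining step, from chains to preorders, is formal and follows the outline of \cite{GW25}.

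The second theorem of \cite{GW25} identifies the edges which survive in a Cambrian quotient of a simply-laced Coxeter group.
It is proved there by induction on length and rank, using Kac's canonical decomposition.
We replace this by moving along a line segment in a reflecting hyperplane, which works in every finite type.

\begin{introthm}[Theorem~\ref{thm:stable}]\label{thm:B}
Let $c$ be a Coxeter element of any finite Coxeter group $W$, and let $C$ be a maximal chain of the weak order.
The edge of $C$ with label $\beta$ survives in the $c$-Cambrian quotient exactly when $\beta$ is $c$-stable in $C$.
The image of $C$ is therefore labelled by the $c$-stable roots of $C$, taken in order.
\end{introthm}

The idea behind this argument is Reading's theory of shards; see Remark~\ref{rem:shards}.
The third theorem of \cite{GW25}, on maximal green sequences, is an application of Theorem~\ref{thm:A}, and we do not revisit it.

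\subsection*{Organisation of the paper}
Section~\ref{sect:moves} treats polygon moves under a lattice quotient, with no labels involved.
Section~\ref{sect:labels} adds the labels and completes the proof of Theorem~\ref{thm:A}.
These two sections are self-contained.
Section~\ref{sect:cambrian} proves Theorem~\ref{thm:B} and is not needed for Theorem~\ref{thm:A}.

\section{Lattice quotients and polygon moves}\label{sect:moves}

In this section we compare the polygon moves of a lattice with those of a quotient.

\subsection{Background}\label{sect:moves:back}

\subsubsection{Lattices and quotients}

All lattices are finite, with minimum $\hat{0}$ and maximum $\hat{1}$.
An \emph{edge} is a covering relation $x \lessdot y$.
A \emph{congruence} is an equivalence relation compatible with meets and joins, and it \emph{contracts} an edge if it identifies its ends.
Throughout Sections~\ref{sect:moves} and~\ref{sect:labels}, we fix a congruence $\theta$ on a lattice $L$ and write $q \colon L \to M := L/\theta$ for the quotient homomorphism.
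Chains are regarded as sets, and a \emph{lift} of a maximal chain $D$ of $M$ is a maximal chain $C$ of $L$ with $q(C) = D$.

For $x \leqslant y$ in $L$, we put
\[
\rho_{x,y} \colon L \to [x, y], \qquad \rho_{x,y}(t) = (t \vee x) \wedge y.
\]
This map fixes $x$ and $y$.
Being built from meets and joins, it preserves every congruence of $L$.

\subsubsection{Polygons}

A \emph{polygon} is an interval $[x, y]$ with exactly two maximal chains, its \emph{sides}, which have only $x$ and $y$ in common.
Two \emph{interior} elements, that is, elements other than $x$ and $y$, have meet $x$ and join $y$ if they lie on different sides.
A \emph{square} is a polygon with four elements, the least possible number.
A lattice is \emph{polygonal} if $[x, a \vee a']$ is a polygon whenever $a$ and $a'$ are distinct elements covering $x$, and the dual condition also holds.

Let $P = [x, y]$ be a polygon with sides $A$ and $A'$, and let $U$ and $V$ be maximal chains of $[\hat{0}, x]$ and $[y, \hat{1}]$.
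Passing from $U \cup A \cup V$ to $U \cup A' \cup V$ is a \emph{polygon move across $P$}, and a \emph{square move} if $P$ is a square.
The two chains determine $P$.
We call a set of maximal chains \emph{move-connected} if any two of its members are joined by a sequence of polygon moves which stays in the set.

\subsection{Images of chains and moves}

The following facts are known; compare \cite[Lemmas~2.5 and~2.6, and the proof of Theorem~3.8]{GW25}.

\begin{lemma}\label{lem:images}
The quotient map has the following properties.
\begin{enumerate}
\item\label{op:chains} For $x \leqslant y$ in $L$, we have $q([x, y]) = [q(x), q(y)]$, and $q$ maps the set of maximal chains of the first interval onto that of the second.
\item\label{op:moves} The image of a polygon move across $P$ is either trivial or a polygon move across $q(P)$, whose sides are then the images of the sides of $P$.
\end{enumerate}
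\end{lemma}

\begin{proof}
\ref{op:chains}
If $q(t) \in [q(x), q(y)]$, then $\rho_{x,y}(t) \in [x, y]$ has the same image as $t$.
This proves the equality.
In particular, an edge maps to an edge or a point, so maximal chains map to maximal chains.
Conversely, given a maximal chain $d_0 \lessdot \dots \lessdot d_r$ of $[q(x), q(y)]$, pick $t_i \in [x, y]$ with $q(t_i) = d_i$.
The elements $t_0 \vee \dots \vee t_i$ form a chain with image $\{d_0, \dots, d_r\}$.
Any maximal chain of $[x, y]$ containing them has the same image, by maximality.

\ref{op:moves}
Let $P = [x, y]$ have sides $A$ and $A'$.
By \ref{op:chains}, $q(A)$ and $q(A')$ are maximal chains of $[q(x), q(y)]$ whose union is this interval.
If they are equal, the image of the move is trivial.
Otherwise both have interior elements.
An interior element of $q(A)$ and one of $q(A')$ have meet $q(x)$, so they are distinct and incomparable.
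Hence $q(P)$ is a polygon with these two sides.
\end{proof}

\subsection{Lifting polygon moves}

The next result is the heart of the proof.

\begin{proposition}\label{prop:key}
Let $L$ be polygonal, and let $D$ and $D'$ be maximal chains of $M$ which are equal or differ by a polygon move.
Then the lifts of $D$ and the lifts of $D'$ together form a move-connected set.
\end{proposition}

\begin{proof}
Every chain in $D \cup D'$ lies in $D$ or in $D'$.
So the lifts in question are exactly the maximal chains of $L$ contained in $K := q^{-1}(D \cup D')$.
Suppose that two of them, $C$ and $C'$, cannot be joined by moves within $K$, and choose such a pair whose common initial segment $U$ is as long as possible.
Let $x = \max U$, and let $a \in C$ and $a' \in C'$ be the two distinct elements which come next.
Put $z = a \vee a'$.
Then $P = [x, z]$ is a polygon, with sides $A \ni a$ and $A' \ni a'$.

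We claim that $P \subseteq K$.
By Lemma~\ref{lem:images}\ref{op:chains}, each of $q(a)$ and $q(a')$ equals or covers $q(x)$, and
\[
q(P) = [q(a) \wedge q(a'),\, q(a) \vee q(a')].
\]
If $q(a)$ and $q(a')$ are comparable, this interval is $\{q(a), q(a')\}$.
If not, they are interior elements on opposite sides of the polygon across which $D$ and $D'$ differ, and the interval is that polygon.
In both cases $q(P) \subseteq D \cup D'$, as claimed.

In particular, $q(z)$ lies on $D$ or $D'$.
Lifting the part of that chain above $q(z)$ gives a maximal chain $V \subseteq K$ of $[z, \hat{1}]$.
The chains $U \cup A \cup V$ and $U \cup A' \cup V$ lie in $K$ and differ by a polygon move.
The first agrees with $C$ up to $a$, and the second agrees with $C'$ up to $a'$.
By the choice of $U$, they are joined within $K$ to $C$ and $C'$ respectively.
Thus $C$ is joined to $C'$, a contradiction.
\end{proof}

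\begin{corollary}\label{cor:lifts}
Let $L$ be polygonal.
\begin{enumerate}
\item\label{op:lift} Every polygon move in $M$ is the image of a polygon move in $L$.
\item\label{op:connected} The lifts of the members of a move-connected set form a move-connected set.
\end{enumerate}
\end{corollary}

\begin{proof}
Every maximal chain of $M$ has a lift by Lemma~\ref{lem:images}\ref{op:chains}.
Given a move from $D$ to $D'$, Proposition~\ref{prop:key} joins a lift of $D$ to a lift of $D'$ through lifts of these two chains, and some step must pass from the one kind to the other.
This proves \ref{op:lift}.
For \ref{op:connected}, apply Proposition~\ref{prop:key} to each step of a sequence of moves in $M$, or with $D = D'$ if the sequence is empty.
\end{proof}

\section{Preorders from edge labellings}\label{sect:labels}

We now direct the polygon moves and deduce Theorem~\ref{thm:A}.

\subsection{Background}\label{sect:labels:back}

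The definitions here are those used in \cite{GW25}.

\subsubsection{Contractions}

Two elements $u, v$ of a preordered set are \emph{equivalent} if $u \preord v \preord u$.
We say that $v$ \emph{covers} $u$ if $u \preord v$, the two are not equivalent, and $u \preord w \preord v$ implies $w \in \{u, v\}$.
A subset is \emph{connected} if any two of its elements are joined by a sequence in the subset whose consecutive terms are comparable.
A map $f$ of preordered sets is a \emph{contraction} \cite[Definition~5.1]{CF22} if
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{op:C1} it is surjective and order-preserving;
\item\label{op:C2} the preimage of each equivalence class is connected;
\item\label{op:C3} each covering relation of the codomain is the image of a covering relation of the domain.
\end{enumerate}

\subsubsection{Edge labellings}

An edge $e$ \emph{forces} an edge $e'$ if every congruence contracting $e$ also contracts $e'$.
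Edges which force each other are \emph{forcing-equivalent}.
An \emph{edge labelling} $\lambda$ is a map from the edges of a lattice to a poset.
It is \emph{forcing-consistent} if forcing-equivalent edges have equal labels.
It is \emph{polygonal} if each non-square polygon has one \emph{ascending} side, along which the labels strictly increase from bottom to top, and one \emph{descending} side, along which they strictly decrease.
A move across a non-square polygon is then \emph{increasing} if it replaces the ascending side by the descending one.

We write $[C]$ for the class of a maximal chain $C$ under square moves.
These classes form the preordered set $\MC_\lambda(L)$, in which $[C] \preord [C']$ if a sequence of square moves and increasing moves leads from $C$ to $C'$.
The labelling is \emph{polygon-complete} if $[C']$ covers $[C]$ for every increasing move from $C$ to $C'$.

\subsection{The quotient labelling}

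The following lemma holds in every finite lattice.
It is a form of the classical fact that a join of congruences contracts an edge only if one of them does; see \cite{Gra11}.

\begin{lemma}\label{lem:forcing}
Let $e$ and $e'$ be edges of $L$ not contracted by $\theta$.
If $q(e)$ forces $q(e')$, then $e$ forces $e'$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a congruence contracting $e$, and write $e'$ as $x \lessdot y$.
The equivalence relation $\psi$ generated by $\varphi$ and $\theta$ is a congruence containing $\theta$, so it is pulled back from a congruence on $M$.
The latter contracts $q(e)$, hence $q(e')$, and so $x \mathrel{\psi} y$.
This means that there is a sequence from $x$ to $y$ whose consecutive terms are congruent modulo $\varphi$ or modulo $\theta$.
Applying $\rho_{x,y}$ gives such a sequence inside $[x, y] = \{x, y\}$.
So $\varphi$ or $\theta$ contracts $e'$, and $\theta$ does not.
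\end{proof}

For the rest of this section, $L$ is polygonal and $\lambda$ is a forcing-consistent polygonal edge labelling of $L$.

\begin{proposition}\label{prop:labelling}
Setting $\lambda_\theta(q(e)) := \lambda(e)$ for each uncontracted edge $e$ defines a forcing-consistent polygonal edge labelling of $M$.
If the image of a polygon move is a move across a non-square polygon, then the move is increasing if and only if its image is.
\end{proposition}

\begin{proof}
Each edge of $M$ lies on a maximal chain, which has a lift, so it is of the form $q(e)$.
If $q(e)$ and $q(e')$ are forcing-equivalent, and in particular if they are equal, then $\lambda(e) = \lambda(e')$ by Lemma~\ref{lem:forcing}.
Hence $\lambda_\theta$ is well-defined and forcing-consistent.

Consider a move across $P$ whose image is a move across a non-square polygon $q(P)$.
Then $P$ is not a square, since $|P| \geqslant |q(P)|$.
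By Lemma~\ref{lem:images}\ref{op:moves}, the labels on each side of $q(P)$ form a subsequence, of length at least two, of those on the corresponding side of $P$.
So the ascending side maps to an ascending side and the descending side to a descending one, and no side is both.
By Corollary~\ref{cor:lifts}\ref{op:lift}, every non-square polygon of $M$ arises in this way.
Both remaining claims follow.
\end{proof}

\subsection{The contraction}

\begin{theorem}\label{thm:contraction}
The rule $[C] \mapsto [q(C)]$ defines a map $\MC(q) \colon \MC_\lambda(L) \to \MC_{\lambda_\theta}(M)$ satisfying \ref{op:C1} and~\ref{op:C2}.
If $\MC_\lambda(L)$ is a poset, then this map is a contraction.
If $\lambda$ is polygon-complete, then $\MC_\lambda(L)$ is a poset.
\end{theorem}

\begin{proof}
\ref{op:C1}
By Lemma~\ref{lem:images}\ref{op:moves}, the image of a square move is trivial or a square move.
By Proposition~\ref{prop:labelling}, the image of an increasing move is trivial, a square move, or an increasing move.
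So the map is well-defined and order-preserving.
It is surjective because lifts exist.

\ref{op:C2}
Let $Y$ be an equivalence class of the preorder $\MC_{\lambda_\theta}(M)$.
If $[D], [D'] \in Y$, then square moves and increasing moves lead from $D$ to $D'$.
Every chain on the way has its class between $[D]$ and $[D']$, and hence in $Y$.
So the chains with class in $Y$ form a move-connected set, and by Corollary~\ref{cor:lifts}\ref{op:connected} so do their lifts.
Chains which differ by a polygon move have comparable classes, so the preimage of $Y$ is connected.

\ref{op:C3}
Suppose that $\MC_\lambda(L)$ is a poset and that $[D']$ covers $[D]$.
A sequence of square moves and increasing moves from $D$ to $D'$ visits only these two classes, so it contains an increasing move from the first to the second.
By Corollary~\ref{cor:lifts}\ref{op:lift} and Proposition~\ref{prop:labelling}, this is the image of an increasing move in $L$, say from $C$ to $C'$.
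In the finite poset $\MC_\lambda(L)$, a chain of covering relations leads from $[C]$ up to $[C']$.
Each of its terms maps to $[D]$ or $[D']$, so one of these covering relations maps to the given one.

Finally, if $\lambda$ is polygon-complete, then no increasing move joins equivalent classes.
Hence none lies on a closed sequence of square moves and increasing moves, and the preorder is anti-symmetric.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\begin{remark}
The lattice $M$ is itself polygonal \cite[Proposition~9-6.9]{Rea16}, but we have not needed this.
Nor have we used the dual condition in the definition of a polygonal lattice.
\end{remark}

\section{Cambrian lattices}\label{sect:cambrian}

In this section we prove Theorem~\ref{thm:B}.

\subsection{Background}

\subsubsection{The weak order}

Let $W$ be a finite Coxeter group with positive roots $\Phi^+$.
We identify the elements of $W$ with the regions of the arrangement of hyperplanes $\beta^\perp$, for $\beta \in \Phi^+$.
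The \emph{inversion set} $\inv(w)$ consists of the positive roots whose hyperplanes separate $w$ from the identity.
Inclusion of inversion sets is the \emph{weak order}, which is a lattice.
An edge $v \lessdot w$ corresponds to the common facet of two adjacent regions, and is labelled by the unique root in $\inv(w) \setminus \inv(v)$.
Each positive root labels exactly one edge of each maximal chain, so a maximal chain orders $\Phi^+$.

A \emph{rank-two subsystem} $\Psi$ is the set of all roots in a plane spanned by roots.
Its positive roots $\Psi^+$ can be listed by angle as $\beta_1, \dots, \beta_m$ in two opposite ways, and $\beta_1$ and $\beta_m$ are the \emph{simple} roots of $\Psi$.
Every inversion set meets this list in an initial or a final segment.
Hence every maximal chain orders $\Psi^+$ in one of these two ways.

\subsubsection{Cambrian congruences}

Fix a Coxeter element $c$ and a reduced word for it.
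The \emph{$c$-sorting word} of $w \in W$ is the lexicographically first subword of $ccc\cdots$ which is a reduced word for $w$.
The element $w$ is \emph{$c$-sortable} if the sets of letters taken from successive copies of $c$ weakly decrease under inclusion.
We use the following results, on which \cite{GW25} also relies.

\begin{fact}\label{fact:cambrian}
Let $\theta_c$ be the $c$-Cambrian congruence on $W$.
\begin{enumerate}
\item\label{op:bottom} \cite[Theorems~1.1 and~1.4]{Rea07b} The minima of the $\theta_c$-classes are exactly the $c$-sortable elements.
\item\label{op:w0} \cite[Section~4]{Rea07a} The longest element $w_0$ is $c$-sortable.
\item\label{op:aligned} \cite[Theorem~4.3]{RS11} For each rank-two subsystem $\Psi$ with $m \geqslant 3$ positive roots, one of the two lists $\beta_1, \dots, \beta_m$ has the following property: for every $c$-sortable $u$, the set $\inv(u) \cap \Psi^+$ is $\{\beta_m\}$ or a possibly empty initial segment.
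\end{enumerate}
\end{fact}

Let $C_c$ be the maximal chain formed by the prefixes of the $c$-sorting word of $w_0$.
By \ref{op:w0} and the definition of sortability, all its elements are $c$-sortable.
In the notation of \ref{op:aligned}, it therefore orders $\Psi^+$ as $\beta_1, \dots, \beta_m$, since $\{\beta_{m-1}, \beta_m\}$ cannot occur.

A positive root $\beta$ is \emph{$c$-stable} in a maximal chain $C$ if $C$ and $C_c$ order $\Psi^+$ in the same way for every rank-two subsystem $\Psi$ in which $\beta$ is a non-simple root.
This is the notion of \cite{GW25}, where the order that $C_c$ gives to such a $\Psi^+$ is recorded by a heap poset.

\subsection{Surviving edges}

\begin{theorem}\label{thm:stable}
Let $v \lessdot w$ be the edge with label $\beta$ in a maximal chain $C$ of $W$.
This edge is not contracted by $\theta_c$ if and only if $\beta$ is $c$-stable in $C$.
The root labelling descends to $W/\theta_c$, and the image of $C$ is labelled by the $c$-stable roots of $C$, taken in order.
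\end{theorem}

\begin{proof}
Suppose first that the edge is not contracted; for this direction we argue as in \cite[Lemmas~6.4 and~6.8]{GW25}.
Let $u$ be the minimum of the class of $w$, which is $c$-sortable.
Then $u \leqslant w$ and $u \not\leqslant v$, so $\beta \in \inv(u)$.
If $\beta$ is non-simple in $\Psi$, then Fact~\ref{fact:cambrian}\ref{op:aligned} gives $\beta_1 \in \inv(u) \subseteq \inv(w)$.
So $\beta_1$ precedes $\beta$ in $C$, and $C$ orders $\Psi^+$ as $C_c$ does.

Conversely, suppose that $\beta$ is $c$-stable in $C$.
The edge of $C_c$ labelled $\beta$ is not contracted, since both of its ends are minima of classes.
It thus suffices to show that this edge is forcing-equivalent to $v \lessdot w$.
The subspaces $\Psi^\perp$, for rank-two subsystems $\Psi \ni \beta$, are hyperplanes in $\beta^\perp$, and they cut it into the facets corresponding to the edges labelled $\beta$.
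Join interior points of the facets of our two edges by a line segment, chosen generically so that it crosses these subspaces one at a time.

Suppose that the segment crosses $\Psi^\perp$, and let $\gamma \in \Psi^+ \setminus \{\beta\}$.
The ends of the segment lie on opposite sides of $\gamma^\perp$, so $\gamma$ precedes $\beta$ in exactly one of $C$ and $C_c$.
By stability, $\beta$ is simple in $\Psi$.
The crossing point lies only on the hyperplanes of $\Psi$, so the regions containing it have inversion sets $I \sqcup J$, where $I$ is fixed and $J$ runs over the initial and final segments of $\Psi^+$.
The facets on either side of the crossing therefore correspond to edges $x \lessdot a$ and $b \lessdot z$, where $x, a, b, z$ have
\[
J = \varnothing, \quad \{\beta\}, \quad \Psi^+ \setminus \{\beta\}, \quad \Psi^+
\]
respectively.
Since $a \wedge b = x$ and $a \vee b = z$, joining with $b$ takes the first edge to the second, and meeting with $a$ takes it back.
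So these edges are forcing-equivalent.
Following the segment from end to end proves the converse.

Finally, let $v \lessdot w$ be uncontracted, and let $v' \lessdot w'$ have the same image.
The element $w \wedge w'$ is congruent to $w$, so it lies below $w$ but not below $v$.
Hence $\beta \in \inv(w \wedge w') \subseteq \inv(w')$.
Dually, $\beta \notin \inv(v \vee v') \supseteq \inv(v')$.
So $v' \lessdot w'$ also has label $\beta$.
The labelling thus descends, and the image of $C$ carries the labels of the uncontracted edges of $C$.
\end{proof}

\begin{remark}\label{rem:shards}
The line segment above stays inside one \emph{shard} of $\beta^\perp$, and the argument is a direct proof of Reading's result that a congruence treats all edges of a shard alike; see \cite{Rea11,Rea16}.
In this language, Theorem~\ref{thm:stable} says that $\theta_c$ keeps exactly one shard in each hyperplane, the one crossed by $C_c$.
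The shards kept by Cambrian congruences have been studied in \cite[Section~8]{Rea11} and, in affine type, in \cite{RSt22}, and we claim no novelty for this description of them.
Our point is that it yields \cite[Theorem~B]{GW25} at once, in all finite types.
\end{remark}

\end{document}
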